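\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}{{\noindent \bf Proof:}}{{\hfill$\Box$}\par\medskip}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Linkages and Strong Subgraph Connectivity\\ in Generalized Split Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chudnovsky, Scott and Seymour proved that the directed disjoint paths problem, with a fixed number of paths, is polynomial-time solvable for digraphs whose vertices can be partitioned into a bounded number of semicomplete parts. We prove that it remains so when the partition also contains an arbitrary independent set. In particular, the problem is polynomial-time solvable for split digraphs, which answers a question that Bang-Jensen and Wang asked for two paths. As a consequence, for all fixed $k$ and $\ell$, one can decide in polynomial time whether such a digraph has strong subgraph $k$-connectivity at least $\ell$. The result is sharp in two ways. The disjoint paths problem is NP-complete if two independent sets are allowed, and we show that for three paths it is NP-complete on digraphs which can be partitioned into a tournament and an acyclic digraph.
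\end{abstract}

\section{Introduction}\label{sec:intro}

Menger's theorem measures the connectivity between two vertices by counting disjoint paths.\footnote{Undefined terminology follows \cite{Bang-Jensen-Gutin}. Digraphs have no loops or parallel arcs, paths are directed, and $[r]=\{1,\dots,r\}$.} Hager \cite{Hager} extended this measure to larger vertex sets of an undirected graph, and Sun, Gutin, Yeo and Zhang \cite{SGYZ} introduced the following directed version. Let $S$ be a set of at least two vertices of a digraph $D$. Strong subgraphs containing $S$ are {\em internally disjoint} if no two of them share an arc or a vertex outside $S$. The largest number of such subgraphs is denoted by $\kappa_S(D)$. The {\em strong subgraph $k$-connectivity} $\kappa_k(D)$ is the minimum of $\kappa_S(D)$ over all $k$-sets $S$.

The complexity of these parameters is closely tied to that of the {\sc Directed $q$-Linkage} problem. Its input is a digraph $D$ with distinct {\em terminals} $s_1,t_1,\dots,s_q,t_q$. It asks for a {\em linkage}, that is, a union of vertex-disjoint paths $P_1,\dots,P_q$ with $P_i$ going from $s_i$ to $t_i$. Fortune, Hopcroft and Wyllie \cite{FHW} proved that the problem is NP-complete for every $q\ge2$. From this, Sun et al.\ \cite{SGYZ} deduced that deciding whether $\kappa_S(D)\ge\ell$ is NP-complete for all fixed $|S|\ge2$ and $\ell\ge2$.

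We now recall the main positive results. For fixed $q$, {\sc Directed $q$-Linkage} is polynomial-time solvable for acyclic digraphs \cite{FHW}, planar digraphs \cite{Schr} and digraphs of bounded directed treewidth \cite{JRST}. For {\em semicomplete} digraphs, in which every two vertices are adjacent, a polynomial algorithm was found by Bang-Jensen and Thomassen \cite{BJT} for $q=2$ and by Chudnovsky, Scott and Seymour \cite{CSS1} for all $q$. The latter authors \cite{CSS2} extended their theorem to digraphs given with a partition into a bounded number of semicomplete parts. This extension was used in \cite{SGYZ} to decide whether $\kappa_k(D)\ge\ell$ for a semicomplete digraph $D$.

Let us call $D$ a {\em $(c,d)$-digraph} if $V(D)$ can be partitioned into $c$ sets inducing semicomplete digraphs and $d$ independent sets. Parts may be empty, and the arcs between different parts are arbitrary. Thus \cite{CSS2} deals with $(c,0)$-digraphs. The $(1,1)$-digraphs are known as {\em split digraphs}. Bang-Jensen and Wang \cite[Problem 3]{BJW} asked whether {\sc Directed 2-Linkage} is polynomial-time solvable for split digraphs; see \cite{CBYZ} for recent work on 2-linkages in this class. To our knowledge, their question has remained open.

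Our main result (Theorem~\ref{thm:main}) is that, for all fixed $q$ and $c$, {\sc Directed $q$-Linkage} is polynomial-time solvable for $(c,1)$-digraphs. The algorithm finds a linkage with the fewest vertices, and it does not need to be given the partition. We deduce that $\kappa_k(D)\ge\ell$ can be decided in polynomial time for these digraphs when $k$ and $\ell$ are fixed (Theorem~\ref{thm:strong}). This determines the complexity of {\sc Directed $q$-Linkage}, and of deciding whether $\kappa_S(D)\ge\ell$, for every class of $(c,d)$-digraphs: both are polynomial for $d\le1$ and NP-complete for $d\ge2$ (Corollary~\ref{cor:dich}).

One might hope to replace the independent set by an acyclic set, and so to unify the algorithms of \cite{FHW} and \cite{CSS1}. We show that this is impossible unless P$=$NP (Theorem~\ref{thm:hard}). Nor can the exponent of our algorithm be made an absolute constant unless FPT$=$W[1], since Gomes, Lopes and Sau \cite{GLS} proved W[1]-hardness with parameter $q+c$ for $(c,0)$-digraphs.

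As in \cite{CSS1,CSS2}, we study a minimum linkage by rerouting its paths. The algorithms there trace the linkage from the sources towards the sinks and recognize the used vertices by their adjacencies to a few others. This does not carry over to split digraphs, where an independent vertex may be suitable for the beginning of one path and also for the end of another. We therefore take the linkage apart from both ends. The resulting decomposition resembles a directed tree decomposition \cite{JRST} in which only very short detours out of a piece are blocked. Some relaxation of this kind is to be expected: Fomin and Pilipczuk \cite{FP} constructed tournaments of arbitrarily large directed pathwidth in which a minimum linkage uses every vertex. To assemble the pieces we use the tie-breaking idea from the container method of Abrishami, Chudnovsky, Pilipczuk, Rz{\c{a}}\.zewski and Seymour \cite{ACPRS}.

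Section~\ref{sec:structure} contains the decomposition theorem. The algorithms and the hardness results are proved in Section~\ref{sec:alg}, and Section~\ref{sec:open} lists some open problems.

\section{Structure of Minimum Linkages}\label{sec:structure}

In this section $D$ is a $(c,1)$-digraph with a fixed partition, and $L=P_1\cup\dots\cup P_q$ is a {\em minimum} linkage, that is, one with the fewest vertices for its terminals. All constants depend only on $q$ and $c$.

Vertices outside $L$ are called {\em free}. The predecessor and successor of $v$ in $L$ are denoted by $v^-$ and $v^+$. We write $u<v$ if $u$ precedes $v$ on some $P_i$, and $X<Y$ if $u<v$ for all $u\in X$ and $v\in Y$.

Let $I$ be the set of non-terminal vertices of $L$ in the independent part, and let $K=V(L)\setminus I$. If $v\in I$, then $v^-,v^+\in K$. A {\em step} is a pair $(u,v)$ of vertices of $K$ such that $v$ is the first vertex of $K$ after $u$ on its path.

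We partition $K$ into at most $\gamma=2q(c+1)$ {\em classes}. Each terminal forms a class. Two other vertices are in the same class if they belong to the same semicomplete part and lie at even distance along the same $P_i$. Two vertices $u<v$ of a class are adjacent, and an arc $uv$ would shorten $L$. Hence
\begin{equation}\label{eq:back}
\text{if $u<v$ are in the same class, then $vu$ is an arc of $D$.}
\end{equation}

Define a digraph $\Gamma$ whose vertices are those of $K$ and the free vertices. For distinct vertices $x,y$ which are not both free, $xy$ is an arc of $\Gamma$ if $D$ contains one of the paths
\[
xy,\qquad x\,x^+y\ \text{ with } x\in K,\ x^+\in I,\qquad x\,y^-y\ \text{ with } y\in K,\ y^-\in I.
\]
Such a path is a {\em realization} of the arc. A {\em link} is a path $xy$ or $xwy$ of $\Gamma$ with $x,y\in K$ and $w$ free. Every step is a link, and every path of $\Gamma$ between two vertices of $K$ is a concatenation of links.

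We first show that high connectivity in $\Gamma$ forces a short path. If there were no short path, we could shorten $L$ in many successive places at the cost of permuting its paths, and some of these permutations would cancel.

\begin{lem}\label{lem:short}
There are constants $m$ and $N$ such that every induced subgraph $\Gamma'$ of $\Gamma$ which contains $m$ internally disjoint $(x,y)$-paths contains an $(x,y)$-path of length at most $N$.
\end{lem}
\begin{pf}
Let $p=q+\gamma$ and $m=5p\gamma^2+1$. By Ramsey's theorem, there is $r$ such that every colouring of the pairs from $[r]$ with $2^{\gamma^2}$ colours has a monochromatic set of size $p!+\gamma^2+2$. Let $N=r(3\gamma+3)$.

The {\em level} of a vertex reachable from $x$ in $\Gamma'$ is its distance from $x$ in $\Gamma'$. Suppose that the level of $y$ exceeds $N$. An arc raises the level by at most one, so (\ref{eq:back}) gives the following.
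\begin{equation}\label{eq:level}
\begin{array}{c}
\text{If $u,v$ are in the same class and the level of $v$ exceeds}\\
\text{that of $u$ by at least 2, then $u<v$.}
\end{array}
\end{equation}
For $j\in[r]$, let $a_j=(j-1)(3\gamma+3)+1$, and let $\Omega_j$ be the set of vertices with level in $\{a_j,\dots,a_j+3\gamma+1\}$. These sets contain neither $x$ nor $y$. By (\ref{eq:level}),
\begin{equation}\label{eq:windows}
Q\cap\Omega_j<Q\cap\Omega_{j'}\quad\text{for every class $Q$ and all $j<j'$.}
\end{equation}

\medskip
{\bf Claim 1:} {\em For every $j$ there are subsets $X<Y$ of one class such that $\Gamma[\Omega_j]$ contains $X\cup Y$ and has more than $5p$ disjoint paths from $X$ to $Y$.}

Each of the $m$ given paths has a subpath inside $\Omega_j$ going from level $a_j$ to level $a_j+3\gamma+1$. For $0\le h\le\gamma$, consider the arc by which this subpath first reaches level $a_j+3h+1$. It starts at level $a_j+3h$ and has an end $z_h\in K$. The vertices $z_0,\dots,z_\gamma$ occur in this order, and two of them, $z_h$ and $z_{h'}$ with $h<h'$, lie in the same class $Q$. More than $5p$ of the paths give the same pair $(Q,h)$. Let $X$ consist of their vertices $z_h$, and $Y$ of their vertices $z_{h'}$. Then $X<Y$ by (\ref{eq:level}), and the claim follows.

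\medskip
{\bf Claim 2:} {\em There is a set $J\subseteq[r]$ of size $p!$, and $L$ can be cut into at most $p$ paths, called segments, by deleting arcs, so that}
\begin{itemize}
\item[(a)] {\em on every segment, the vertices of $\Omega_j$ precede those of $\Omega_{j'}$ whenever $j<j'$ are in $J$;}
\item[(b)] {\em for every $j\in J$ and every class $Q$, the set $Q\cap\Omega_j$ lies in one segment.}
\end{itemize}

Colour a pair $j<j'$ by the set of all pairs of classes $(Q,Q')$ such that some vertex of $Q'\cap\Omega_{j'}$ precedes some vertex of $Q\cap\Omega_j$. Take a monochromatic set of size $p!+\gamma^2+2$. Let $j_0$ and $j_1$ be its least and greatest elements, let $J'$ consist of the other elements, and put $\Omega=\bigcup_{j\in J'}\Omega_j$. For every class $Q$ meeting $\Omega$, delete the arc of $L$ leaving the last vertex of $Q\cap\Omega$, if there is one. This gives at most $p$ segments.

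If $(Q,Q')$ belongs to the common colour, then $v<u$ for some $v\in Q'\cap\Omega_{j_1}$ and $u\in Q\cap\Omega_{j_0}$. By (\ref{eq:windows}), $Q'\cap\Omega<Q\cap\Omega$, so no segment meets both of these sets. Thus (a) holds for $J'$. For a given deleted arc and a given class $Q$, (\ref{eq:windows}) shows that the arc lies between two vertices of $Q\cap\Omega_j$ for at most one $j$. Hence (b) fails for at most $\gamma^2$ elements of $J'$. This proves the claim.

\medskip
Fix $j\in J$, and for each segment list its vertices in $\Omega_j$ in order. We will mark these vertices one at a time. The first unmarked vertex of a list is {\em current}. An unmarked vertex is {\em far} if it is not among the first five unmarked vertices of its list. As long as some current vertex has no link in $\Gamma[\Omega_j]$ to a far vertex, mark one such vertex. The set of far vertices only shrinks, so $\Gamma[\Omega_j]$ never has a link from a marked vertex to a far vertex.

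This process stops before all vertices are marked. Otherwise, take $X$ and $Y$ from Claim 1 and consider the moment when the last vertex of $X$ has just been marked. By (b), all of $Y$ is unmarked. Each path of Claim 1 then contains a link from a marked to an unmarked vertex, and so contains an unmarked vertex which is not far. There are at most $5p$ such vertices, a contradiction.

When the process stops, every current vertex has a link to a far vertex. Hence there are distinct segments $G_1,\dots,G_t$, where $t\ge1$, and links in $\Gamma[\Omega_j]$ from the current vertex $u_h$ of $G_h$ to a far vertex $v_{h+1}$ of $G_{h+1}$, with indices modulo $t$. Choose them with $t$ minimum. Then their free vertices are distinct, because if the links leaving $u_h$ and $u_{h'}$ with $h<h'$ shared a vertex $w$, the link $u_{h'}wv_{h+1}$ would give a smaller $t$.

For every $h$, delete the arcs and inner vertices of $G_h[u_h,v_h]$, and insert a realization of the link from $u_h$ to $v_{h+1}$. Call this operation the {\em exchange at $j$}. It deletes at least $4t$ vertices. The inner vertices of the $h$th inserted path are among $u_h^+$, $v_{h+1}^-$ and the free vertex of its link. So the inserted paths are disjoint and have at most $3t$ inner vertices in total. The exchange therefore turns the segments into disjoint paths with fewer vertices, and these paths join the beginnings of the segments to their ends according to some permutation $\pi_j$.

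By (a), the exchanges at different $j\in J$ affect disjoint parts of each segment, in increasing order of $j$. They also use different free vertices, as the sets $\Omega_j$ are disjoint. So any set of them can be performed together, and their permutations are composed in this order. Among the $p!+1$ initial products of the sequence $(\pi_j)_{j\in J}$, including the empty product, two are equal. Thus some nonempty block of consecutive terms has the identity as its product. Perform the exchanges of this block and restore the arcs deleted in Claim 2. We obtain a linkage for the same terminals with fewer vertices than $L$, a contradiction.
\end{pf}

Put $M=3q(N+5)+m$. For disjoint $X,Y\subseteq K$, let $\tau(X,Y)$ be the least size of a set of vertices of $\Gamma$ meeting all links from $X$ to $Y$; the set may contain ends of links. For a class $Q$, write $X_Q=X\cap Q$.

A {\em box} is a partition $(A,R,B)$ of $K$ such that $R\ne\emptyset$ and, in every class $Q$, the set $A_Q$ is an initial part and $B_Q$ is a final part. The sets $A$ and $B$ may be empty. The box is {\em good} if
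\[
\tau(A_Q,R)\le M\quad\text{and}\quad\tau(R,B_Q)\le M\qquad\text{for every class }Q.
\]
Note that links from $A$ to $B$ are not restricted. A {\em division} of the box is a partition $(R',R'')$ of $R$ into nonempty sets with $R'_Q<R''_Q$ for all $Q$. Its {\em children} are the boxes $(A,R',R''\cup B)$ and $(A\cup R',R'',B)$.

\begin{lem}\label{lem:divide}
Every good box $(A,R,B)$ with $|R|\ge2$ has a division whose two children are good.
\end{lem}
\begin{pf}
Suppose not. Since the box is good and $\tau$ is monotone, for every division $(R',R'')$ there is a class $Q$ such that
\begin{itemize}
\item[(i)] $R'_Q\ne\emptyset$ and $\tau(A_Q\cup R'_Q,R'')>M$, or
\item[(ii)] $R''_Q\ne\emptyset$ and $\tau(R',R''_Q\cup B_Q)>M$.
\end{itemize}
Call a class or a path $P_i$ {\em active} if it meets $R$. Let $Q$ be an active class, and let $R'$ consist of the first vertex of $R_Q$. Then (ii) fails for every class, so (i) holds for $Q$. This and the symmetric argument give
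\begin{equation}\label{eq:tight}
\tau(A_Q,R)\ge M\quad\text{and}\quad\tau(R,B_Q)\ge M\qquad\text{for every active class }Q.
\end{equation}
In particular, $|R|\ge M$.

We will reroute all active paths. For each of them we choose two links and one path of length at most $N$ joining them, so at most $q(N+5)$ vertices are chosen in all. At any time, let $F$ consist of the vertices chosen so far and the vertices which form a step with one of them. Then $|F|\le M-m$ throughout.

Consider the active paths $P_i$ in turn. Among all links which avoid $F$ and go from $A_Q$ to $R$ for some active class $Q\subseteq V(P_i)$, choose one whose first vertex $u_i$ is earliest on $P_i$. Let $y_i$ be its last vertex, and update $F$. Next, among all links which avoid $F$ and go from $R$ to $B_Q$ for some active class $Q\subseteq V(P_i)$, choose one whose last vertex $v_i$ is latest on $P_i$. Let $x_i$ be its first vertex, and update $F$. By (\ref{eq:tight}), every active class on $P_i$ supplies a candidate for both choices. Hence all of $R\cap V(P_i)$ lies strictly between $u_i$ and $v_i$.

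Let $\Gamma'$ be the subgraph of $\Gamma$ induced by the free vertices and the vertices of $K$ lying strictly between $u_i$ and $v_i$ for some $i$. It contains $R$. By the choice of the $u_i$ and $v_i$, it also contains every link that avoids $F$ and goes from $A_Q$ to $R$, or from $R$ to $B_Q$, with $Q$ active.

\medskip
{\bf Claim:} {\em If $F'\supseteq F$, $|F'|<M$ and $x,y\in R$, then $\Gamma'-(F'\setminus\{x,y\})$ has a $(y,x)$-path.}

Call a vertex {\em reached} if it is reachable from $y$ in $\Gamma'-(F'\setminus\{y\})$. Let $R'$ consist of the vertices of $R$ which are reached or precede a reached vertex of their class. Then $y\in R'$. If $R'=R$, the claim follows from (\ref{eq:back}). Otherwise, $R'$ and $R''=R\setminus R'$ form a division.

By (i) or (ii), there is a link avoiding $F'$ which goes either from $A_Q\cup R'_Q$ to $R''$ with $R'_Q\ne\emptyset$, or from $R'$ to $R''_Q\cup B_Q$ with $R''_Q\ne\emptyset$. This link lies in $\Gamma'$. Its first vertex equals or precedes a reached vertex of its class, so it is reached by (\ref{eq:back}). Therefore its last vertex is reached too. In both cases some vertex of $R''$ equals or precedes this last vertex in its class, contrary to the definition of $R'$. This proves the claim.

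\medskip
Consider the active paths $P_i$ in turn once more. By the claim and Menger's theorem, $\Gamma'-(F\setminus\{x_i,y_i\})$ contains the arc $y_ix_i$ or $m$ internally disjoint $(y_i,x_i)$-paths. By Lemma~\ref{lem:short}, it contains a $(y_i,x_i)$-path of length at most $N$. Choose one and update $F$. Together with the two links, it forms a $(u_i,v_i)$-path $T_i$ of $\Gamma$ of length at most $N+4$, with all inner vertices in $\Gamma'$. The paths $T_i$ are disjoint, and no step joins two of them.

Replace the arcs of $T_i$ by realizations to obtain a $(u_i,v_i)$-walk $T'_i$ in $D$. A vertex $v\in I$ occurs on $T'_i$ only if $T_i$ leaves $v^-$ or enters $v^+$. As $(v^-,v^+)$ is a step, the walks $T'_i$ are disjoint. Moreover, every inner vertex of $T'_i$ is free or is an inner vertex of some $P_j[u_j,v_j]$. So we obtain a linkage by replacing each $P_i[u_i,v_i]$ with a $(u_i,v_i)$-path contained in $T'_i$. This deletes at least $|R|\ge M$ vertices and inserts fewer than $2q(N+4)<M$, a contradiction.
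\end{pf}

For $W,Z\subseteq V(D)$, let $\cl_W(Z)$ be obtained from $Z$ by adding every vertex outside $W$ that has both an in-neighbour and an out-neighbour in $Z$. A {\em $b$-container} is a set of the form
\[
E\cup\cl_W(\cl_W(Z)),\qquad\text{where } E,W,Z\subseteq V(D)\text{ and } |E|,|W|,|Z|\le b.
\]
This definition refers neither to $L$ nor to the partition of $D$. For fixed $b$, all $b$-containers can be listed in polynomial time. We can now prove the main result of this section.

\begin{thm}\label{thm:tree}
There is a constant $b$ and a rooted binary tree whose nodes are nonempty subsets of $V(L)$ such that
\begin{itemize}
\item[(a)] the root is $V(L)$, every non-leaf is the disjoint union of its two children, and $L[U]$ is a path with at most two vertices for every leaf $U$;
\item[(b)] $L[U]$ has at most $b$ components for every node $U$;
\item[(c)] for every node $U$ there is a $b$-container $C$ with $C\cap V(L)=U$.
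\end{itemize}
\end{thm}
\begin{pf}
Start with the good box $(\emptyset,K,\emptyset)$ and apply Lemma~\ref{lem:divide} repeatedly. We obtain a binary tree of good boxes in which $|R|=1$ at every leaf. To a box $(A,R,B)$ assign the set
\[
U=R\cup\{v\in I: v^-\in R\}.
\]
Then (a) holds. Put $\sigma=15\gamma^2M+2q$ and $b=6(\gamma M+\sigma)$, and fix a box $(A,R,B)$ of the tree. A step is {\em crossing} if its two vertices lie in different parts of this box. We first show that there are at most $\sigma$ crossing steps.

Let $e(X,Y)$ be the number of steps from $X$ to $Y$. If $X$ and $Y$ are disjoint, these steps are disjoint links, so $e(X,Y)\le\tau(X,Y)$. Thus $e(A,R)+e(R,B)\le2\gamma M$.

Now suppose that $e(A_Q,B_{Q'})>0$ for some classes $Q,Q'$. Let $(A^*,R^*,B^*)$ be the first box on the way from the root to $(A,R,B)$ with $e(A^*_Q,B^*_{Q'})>0$, and let $(A^0,R^0,B^0)$ be its parent. Either all steps from $A^*_Q$ to $B^*_{Q'}$ go from $A^0_Q$ to $R^0$, or all go from $R^0$ to $B^0_{Q'}$. So there are at most $M$ of them. Let $(x,y)$ be one. A step $(x',y')$ from $R^*_Q$ to $R^*_{Q'}$ would satisfy $x<x'$ and $y'<y$, which is impossible. As $A\subseteq A^*\cup R^*$ and $B\subseteq R^*\cup B^*$, we get
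\[
e(A_Q,B_{Q'})\le e(A^*_Q,R^*_{Q'})+e(A^*_Q,B^*_{Q'})+e(R^*_Q,B^*_{Q'})\le3M.
\]
Hence at most $5\gamma^2M$ steps go forwards in the order $A,R,B$. They cut $L$ into at most $5\gamma^2M+q$ pieces, each containing at most two other crossing steps. This gives the bound $\sigma$. Every component of $L[U]$ begins at some $s_i$ or at the second vertex of a crossing step, so (b) follows.

It remains to prove (c). Choose a set $W_0\subseteq V(\Gamma)$ of size at most $2\gamma M+2\sigma$ which meets all links from $A$ to $R$ and from $R$ to $B$, and which contains both vertices of every crossing step. Let
\[
W=W_0\cup\{v\in I: v^-\in W_0\text{ or }v^+\in W_0\}.
\]
Then $|W|\le b$. For $v\in V(L)\setminus W$, put $\alpha(v)=\omega(v)=v$ if $v\in K$, and put $\alpha(v)=v^-$, $\omega(v)=v^+$ if $v\in I$. The vertices $\alpha(v)$ and $\omega(v)$ lie outside $W$ and in the same part of the box. We call it the part of $v$; it is $R$ exactly when $v\in U$.

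A {\em jump} is a path of $D-W$ between two vertices of $L$ which is either an arc or a path of length two with a free middle vertex. As $I$ is independent, a jump from $v$ to a vertex $v'$ with a different part yields a link from $\alpha(v)$ to $\omega(v')$ avoiding $W_0$. So no jump goes from part $A$ to part $R$, or from part $R$ to part $B$. Consequently,
\begin{equation}\label{eq:jump}
\text{no vertex of $V(L)\setminus U$ has both a jump to $U$ and a jump from $U$.}
\end{equation}

Let $Z$ consist of the first and last vertices of all nonempty sets $R_Q\setminus W$, so $|Z|\le2\gamma$. Put $C_1=\cl_W(Z)$ and $C_2=\cl_W(C_1)$; both sets avoid $W$. By (\ref{eq:back}), $R\setminus W\subseteq C_1$. If $v\in(U\cap I)\setminus W$, then $v^-,v^+\in R\setminus W$, and so $v\in C_2$. Thus $U\setminus W\subseteq C_2$.

On the other hand, $C_1\cap V(L)\subseteq U$ by (\ref{eq:jump}). So every vertex of $C_1$ either lies in $U$, or is free and has an in-neighbour and an out-neighbour in $Z$. It follows that every vertex of $L$ in $C_2\setminus C_1$ has a jump to $U$ and a jump from $U$. By (\ref{eq:jump}) again, $C_2\cap V(L)\subseteq U$. Therefore $C=(U\cap W)\cup C_2$ is the required container.
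\end{pf}

\section{Algorithms and Complexity}\label{sec:alg}

The containers in Theorem~\ref{thm:tree} may behave arbitrarily outside $L$. In particular, they need not be nested, as the corresponding sets in \cite{CSS2} are. Following \cite{ACPRS}, we deal with this by making the optimal solution unique.

\begin{thm}\label{thm:main}
Let $q\ge1$ and $c\ge0$ be fixed. Given a $(c,1)$-digraph $D$ and terminals $s_1,t_1,\dots,s_q,t_q$, we can in polynomial time find a minimum linkage or determine that no linkage exists. The partition of $D$ need not be given.
\end{thm}
\begin{pf}
Let $n=|V(D)|$, let $e_1,\dots,e_\mu$ be the arcs of $D$, and give $e_j$ the cost $2^\mu+2^{j-1}$. The cost of a subgraph is the total cost of its arcs. Different arc sets have different costs, and a cheapest linkage is minimum.

Take $b$ from Theorem~\ref{thm:tree}. A {\em fragment} is a subgraph of $D$ consisting of at most $b$ disjoint paths, where one-vertex paths are allowed. Its {\em pattern} is the set of pairs (first vertex, last vertex) of these paths.

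The algorithm keeps a family $\mathcal F$ of fragments, initially all paths with at most two vertices, and performs $n$ rounds. In a round, a {\em candidate} is a fragment obtained from two vertex-disjoint members of $\mathcal F$ by adding a possibly empty set of arcs between them. After listing the candidates, we do the following for every $b$-container $C$ and every pattern. Among the candidates which have this pattern and have all their vertices in $C$, we add the cheapest one, if any, to $\mathcal F$. After the last round we output the cheapest member of $\mathcal F$ with pattern $\{(s_i,t_i):i\in[q]\}$, or report that there is none.

There are polynomially many containers and patterns, so $\mathcal F$ has polynomial size throughout. Two members give at most $2^{2b^2}$ candidates, since an added arc goes from the last vertex of a path to the first vertex of a path. Hence the running time is polynomial. Clearly, any fragment that is output is a linkage.

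Suppose that a linkage exists. Let $L$ be the cheapest one, and take its tree from Theorem~\ref{thm:tree}. We prove by induction on $j$ that, if a node $U$ has height at most $j$, then $L[U]\in\mathcal F$ after $j$ rounds. Applied to the root, this shows that $L$ is output.

The assertion holds for leaves. If $U$ has height $j\ge1$, then $L[U]$ is a candidate in round $j$ by induction. Choose a $b$-container $C$ with $C\cap V(L)=U$, and let $H$ be the candidate added for $C$ and the pattern of $L[U]$. Then $H$ costs no more than $L[U]$. Since $H$ avoids $V(L)\setminus U$, replacing each component of $L[U]$ by the component of $H$ with the same ends turns $L$ into a linkage. By the choice of $L$, the costs of $H$ and $L[U]$ are equal. So they have the same arcs and the same pattern, which means that $H=L[U]$.
\end{pf}

Now we turn to strong subgraph connectivity. The next lemma shows that it suffices to look for strong subgraphs which branch a bounded number of times.

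\begin{lem}\label{lem:skeleton}
For all $k\ge2$ and $c$ there is $h$ with the following property. Let $H$ be a strong $(c,1)$-digraph and $S$ a $k$-subset of $V(H)$. Then $H$ has a strong subgraph consisting of at most $h$ disjoint paths and at most $h$ further arcs, such that every vertex of $S$ is one of the paths and each further arc joins two end-vertices of paths.
\end{lem}
\begin{pf}
Let $S=\{x_1,\dots,x_k\}$ and $x_{k+1}=x_1$. Call a path {\em minimal} if $H$ has no arc from a vertex of the path to a later vertex other than its successor. We build a family $\mathcal P$ of disjoint minimal paths and a set $E$ of arcs. At first $\mathcal P$ consists of the vertices of $S$, and $E=\emptyset$. For $j=1,\dots,k$ we proceed as follows. Call an arc {\em new} if it lies on no path of $\mathcal P$, and choose an $(x_j,x_{j+1})$-path $T$ with the fewest new arcs.

Let $P\in\mathcal P$. We assign at most $\theta=c^2+2c+2$ types to its vertices. Each end of $P$ has its own type. The type of an inner vertex in a semicomplete part records this part and the parity of its position on $P$. The type of an inner vertex $v$ in the independent part records the parts containing its predecessor $v^-$ and its successor $v^+$ on $P$.

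If $u\ne v$ have the same type, then there is a $(v,u)$-walk with at most two new arcs. Indeed, if $v$ precedes $u$, follow $P$. Otherwise, by the minimality of $P$, either $vu$ is an arc, or $u,v$ are in the independent part and $v^+u^+$ and $v^-u^-$ are arcs. In the last case go along $vv^+u^+$, follow $P$ to $v^-$, and finish with $v^-u^-u$.

By the choice of $T$, at most three vertices of each type on $P$ are therefore heads of new arcs of $T$. So at most $3\theta|\mathcal P|$ new arcs of $T$ have their heads on paths of $\mathcal P$. Each component of $T-V(\mathcal P)$ is followed on $T$ by such an arc, and is a minimal path. Add these components to $\mathcal P$, and add the other new arcs of $T$ to $E$. This adds at most $3\theta|\mathcal P|$ paths and at most $6\theta|\mathcal P|$ arcs.

After $k$ stages, $|\mathcal P|$ and $|E|$ are bounded in terms of $k$ and $c$. The union of $\mathcal P$ and $E$ is the union of the $k$ paths $T$, so it is strong. Finally, for every end $v$ of an arc of $E$ which is an inner vertex of a path, split that path by moving the arc $vv^+$ to $E$.
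\end{pf}

\begin{thm}\label{thm:strong}
Let $k,\ell\ge2$ and $c\ge0$ be fixed. For a $(c,1)$-digraph $D$ and a $k$-subset $S$ of $V(D)$, the inequality $\kappa_S(D)\ge\ell$ can be tested in polynomial time. Hence so can the inequality $\kappa_k(D)\ge\ell$.
\end{thm}
\begin{pf}
Suppose that $D_1,\dots,D_\ell$ are internally disjoint strong subgraphs containing $S$. Add to $D_i$ all arcs of $D[V(D_i)]$ with an end outside $S$. The subgraphs remain internally disjoint. Each is now a $(c+k,1)$-digraph, with the vertices of $S$ as $k$ additional parts. So we may replace each $D_i$ by a subgraph as in Lemma~\ref{lem:skeleton}, with $h$ depending only on $k$ and $c$. The {\em outline} of this subgraph consists of its further arcs and the pairs (first vertex, last vertex) of its paths.

We enumerate all $\ell$-tuples of possible outlines. Each outline has at most $h$ pairs, including $(s,s)$ for all $s\in S$, and at most $h$ arcs of $D$ between vertices of these pairs. We keep a tuple if the following conditions hold.
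\begin{itemize}
\item No vertex occurs in two pairs, except that the pairs $(s,s)$ with $s\in S$ are common to all outlines.
\item No arc occurs in two outlines.
\item Each outline is a strong digraph when its pairs $(u,v)$ with $u\ne v$ are also regarded as arcs.
\end{itemize}
For each tuple that is kept, delete from $D$ all vertices $u$ for which $(u,u)$ is a pair. Then use Theorem~\ref{thm:main} to test whether the remaining pairs, of which there are at most $\ell h$, have a linkage. If they do, its paths complete the outlines to $\ell$ internally disjoint strong subgraphs containing $S$. Conversely, if $\kappa_S(D)\ge\ell$, then some tuple succeeds by the first paragraph.

The number of tuples is polynomial, and so is the number of sets $S$.
\end{pf}

We obtain the following dichotomy.

\begin{cor}\label{cor:dich}
Let $c,d\ge0$ and $q,k,\ell\ge2$ be fixed. For $(c,d)$-digraphs, {\sc Directed $q$-Linkage} and the problem of deciding whether $\kappa_S(D)\ge\ell$ for a given $k$-set $S$ are both polynomial-time solvable if $d\le1$, and both NP-complete if $d\ge2$.
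\end{cor}
\begin{pf}
For $d\le1$, apply Theorems~\ref{thm:main} and~\ref{thm:strong}. Both problems are NP-complete for general digraphs \cite{FHW,SGYZ}. Subdividing every arc once preserves the answers and produces a $(0,2)$-digraph.
\end{pf}

Our last result shows that the independent set in Theorem~\ref{thm:main} cannot be replaced by an acyclic set. The reduction follows the scheme of Fortune, Hopcroft and Wyllie \cite{FHW}, with an acyclic switch for three paths in place of their switch for two.

\begin{thm}\label{thm:hard}
{\sc Directed 3-Linkage} is NP-complete for digraphs $D$ with a vertex set $K$ such that $D[K]$ is a transitive tournament and $D-K$ is an acyclic digraph whose connected components have ten vertices each.
\end{thm}
\begin{pf}
Membership in NP is clear. {\sc Satisfiability} is NP-complete when each variable occurs at most three times \cite{Tovey}. After eliminating pure literals and renaming, we may assume that each variable has exactly one negative occurrence and at least one positive occurrence.

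Number the occurrences $1,\dots,r$. Also assign the {\em positions} $1,\dots,g$ bijectively to the positive occurrences and the clauses, so that the positive occurrences of each variable get consecutive positions. Let $K$ consist of the vertices
\[
a'_0,a_0,a'_1,a_1,\dots,a'_r,\ a_r=z_0,\ z_1,\dots,z_g,\ b_{2r},b_{2r-1},\dots,b_0,
\]
with an arc from each vertex to every vertex listed before it.

For every $j\in[r]$, add a {\em switch} with ten new vertices $u^\eps,v^\eps,w^\eps,x^\eps,y^\eps$, where $\eps\in\{0,1\}$ and the index $j$ is suppressed. For both values of $\eps$, add the arc $x^\eps y^\eps$ and the arcs of the three disjoint paths
\begin{equation}\label{eq:state}
a_{j-1}u^\eps x^\eps a_j,\qquad
a'_{j-1}v^\eps w^\eps a'_j,\qquad
b_{2j}\,y^\eps w^{1-\eps}\,b_{2j-1}\,u^{1-\eps}v^{1-\eps}\,b_{2j-2}.
\end{equation}
The switch induces the union of the paths $u^\eps v^\eps w^\eps$ and $u^\eps x^\eps y^\eps w^{1-\eps}$, which is connected and acyclic.

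Next, extend each arc $x^\eps y^\eps$ to a path $z_{h-1}x^\eps y^\eps z_{h'}$ by adding two arcs. We call this path {\em route $\eps$} of the occurrence $j$, and say that it {\em covers} the positions $h,\dots,h'$. These positions are chosen as follows.
\begin{itemize}
\item Route 0 of a positive occurrence covers only the position of that occurrence.
\item Route 0 of a negative occurrence covers exactly the positions of the positive occurrences of the same variable.
\item Route 1 of any occurrence covers only the position of its clause.
\end{itemize}
The terminal pairs are $(a_0,z_g)$, $(a'_0,a'_r)$ and $(b_{2r},b_0)$.

Let $P_1,P_2,P_3$ form a linkage. We show by induction on $j$ that they contain the respective paths (\ref{eq:state}) for some $\eps=\eps_j$. By induction, $a_0,\dots,a_{j-1}$ occur in this order on $P_1$, the vertices $a'_0,\dots,a'_{j-1}$ on $P_2$, and $b_{2j-2},\dots,b_0$ on $P_3$. So $P_2$ goes from $a'_{j-1}$ to some $v^\eps$. At each of the following moves, only one neighbour is available.
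\begin{itemize}
\item Traced backwards from $b_{2j-2}$, the path $P_3$ visits $v^{1-\eps},u^{1-\eps},b_{2j-1}$.
\item The path $P_2$ continues from $v^\eps$ to $w^\eps,a'_j$.
\item Traced backwards from $b_{2j-1}$, the path $P_3$ visits $w^{1-\eps},y^\eps$.
\item The path $P_1$ continues from $a_{j-1}$ to $u^\eps,x^\eps,a_j$.
\item The path $P_3$ enters $y^\eps$ from $b_{2j}$.
\end{itemize}
This completes the induction.

The only vertices of switch $j$ missed by (\ref{eq:state}) are the two inner vertices of route $1-\eps_j$. Call this route {\em open}. To get from $z_0$ to $z_g$, the path $P_1$ can use only open routes and arcs $z_hz_{h'}$ with $h>h'$. Hence every position is covered by an open route.

Declare a variable false exactly when route 1 of its negative occurrence is open. If route 1 of a positive occurrence is open, then the position of this occurrence can be covered only by route 0 of the negative occurrence, and so the variable is true. The position of each clause is covered by an open route 1, so each clause contains a true literal.

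Conversely, take a satisfying assignment. Use the paths (\ref{eq:state}) with $\eps_j=0$ if the literal at occurrence $j$ is true, and with $\eps_j=1$ otherwise. The open routes numbered 0, together with one open route 1 for each clause, cover every position exactly once. They therefore form a $(z_0,z_g)$-path, which completes a linkage.
\end{pf}

\section{Open Problems}\label{sec:open}

Because of the use of Ramsey's theorem in Lemma~\ref{lem:short}, the exponent in Theorem~\ref{thm:main} is very large. Can it be made polynomial in $q$ and $c$, as it is in \cite{CSS2} for $(c,0)$-digraphs? Our algorithm minimizes the total length of the paths. For semicomplete digraphs one can also impose a separate bound on the length of each path \cite{CSS1}, and we do not know whether this is possible for split digraphs.

Two cases lie between Theorems~\ref{thm:main} and~\ref{thm:hard}. Is {\sc Directed 2-Linkage} polynomial-time solvable for digraphs which can be partitioned into a semicomplete digraph and an acyclic digraph? Is {\sc Directed $q$-Linkage} polynomial-time solvable, for every fixed $q$, if deleting a semicomplete subgraph leaves components with at most two vertices?

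\end{document}
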